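# Isoperimetric regions and minimal clusters in all cocompact sub-Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galli and Ritoré proved that isoperimetric regions of every volume exist in contact sub-Riemannian manifolds with cocompact isometry group. We remove the contact hypothesis, with no assumption on step, rank or equiregularity, and we allow any finite number of prescribed volumes. All minimizers are bounded and satisfy density estimates, and the isoperimetric profile is locally Lipschitz. For one prescribed volume we prove existence in every cocompact length space that is locally doubling and supports a local Poincaré inequality. In that generality it can happen that every minimizer of a given volume is unbounded.

## 1. Introduction

A *sub-Riemannian manifold* is here a connected smooth manifold $M$ without boundary, of dimension at least $2$, equipped with:

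- smooth bracket-generating vector fields $X_1,\dots,X_m$ and their Carnot–Carathéodory distance $d$;
- a measure $\mu$ with smooth positive density.

The fields need not be independent, so every smooth sub-Riemannian structure, of constant rank or not, has this form [ABB, Ch. 3]. We write $|E|=\mu(E)$, and $P(E)$ for the perimeter of $E$.

A metric measure space $(M,d,\mu)$ is *cocompact* if its group $G$ of measure-preserving isometries satisfies $GK_0=M$ for some compact set $K_0$.

Fix $N\ge1$. A *cluster* is a partition $\mathcal E=(E_0,\dots,E_N)$ of $M$, up to null sets, into sets of finite perimeter with $|E_i|<\infty$ for $i\ge1$. Put
$$\operatorname{vol}\mathcal E=(|E_1|,\dots,|E_N|),\qquad P(\mathcal E)=\tfrac12\sum_{i=0}^NP(E_i),$$
$$\mathcal V=\Big\{v\in(0,\infty)^N:\sum_i v_i<|M|\Big\},\qquad I(v)=\inf\{P(\mathcal E):\operatorname{vol}\mathcal E=v\}.$$
A cluster attaining $I(v)$ is called *minimal*. For $N=1$ this means that $E_1$ is an isoperimetric region.

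### Previous results

Existence for all volumes was known in the following noncompact settings with cocompact symmetry.

- Almgren [Al] proved it for clusters in Euclidean space, and Morgan [Mo, Ch. 13] for clusters in cocompact Riemannian manifolds.
- For $N=1$, Leonardi and Rigot [LR] proved it in Carnot groups, Galli and Ritoré [GR] in cocompact contact manifolds, and Pozuelo [Po] in sub-Finsler nilpotent groups. Pozuelo also proved that the profile of these groups is locally Lipschitz.

For metric measure spaces with a discrete cocompact group, Novaga, Paolini, Stepanov and Tortorelli [NPST] obtained *generalized* minimal clusters, which live on countably many copies of the space.

The usual passage from generalized to true minimizers requires the pieces to be bounded, and boundedness is deduced from a deformation lemma. This is where [GR] uses the contact structure; the authors note that their proof does not seem to generalize easily. Antonelli, Pasqualetto, Pozzetta and Violo [APPV] proved openness and boundedness of isoperimetric sets assuming a deformation property. Pasqualetto and Rajala [PR] verified that property in essentially non-branching spaces with the measure contraction property. However, measure contraction can fail even for compact equiregular structures of step two [RZ].

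### New results

**Theorem A.** *Let $M$ be any cocompact sub-Riemannian manifold and let $N\ge1$.*

1. *For every $v\in\mathcal V$ there is a minimal cluster with volume vector $v$.*
2. *The profile $I$ is locally Lipschitz on $\mathcal V$.*
3. *For every $v\in\mathcal V$ there is $\Lambda\ge1$ such that each minimal cluster $\mathcal E$ with $\operatorname{vol}\mathcal E=v$ satisfies*
$$P(\mathcal E)\le P(\mathcal G)+\Lambda\,|\operatorname{vol}\mathcal G-\operatorname{vol}\mathcal E|\quad\text{for all clusters }\mathcal G.\tag{1}$$
*After a change on null sets, all $E_i$ are open, $E_1,\dots,E_N$ are bounded, and*
$$\eta\le\frac{|E_i\cap B(x,r)|}{|B(x,r)|}\le1-\eta\qquad(x\in\partial E_i,\ 0<r\le c_0/\Lambda).\tag{2}$$
*The constants $\eta,c_0>0$ depend only on $M$ and $N$.*

This applies, for example, to every connected Lie group of dimension at least $2$ with a left-invariant sub-Riemannian structure and left Haar measure. It also applies to every regular covering of a compact sub-Riemannian manifold. The main theorem of [GR] is part 1 for $N=1$ and $M$ contact.

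For $N=1$, existence needs no smooth structure. PI spaces are defined in Section 2.

**Theorem B.** *In every cocompact PI space there is an isoperimetric region of each volume $v\in(0,|M|)$.*

Theorem B covers all cocompact sub-Finsler manifolds. It cannot be proved by way of boundedness, because of the following example.

**Proposition C.** *There are a cocompact PI space and a volume $v$ for which no isoperimetric region of volume $v$ has a bounded representative.*

Neither theorem relies on a deformation lemma. For Theorem B we merge the pieces of a generalized minimizer by infinitely many unions and intersections. For Theorem A we replace the volume constraint by a penalty, a device used in Euclidean space in [EF, GN]. If no penalty is large enough, some chamber has very large mean curvature near a comparatively large ball that it contains. We exclude this by a blow-up argument and Bony's invariance theorem [Bo].

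## 2. Preliminaries

A *PI space* is a complete length space $(M,d)$ with more than one point, with a Borel measure $\mu$ that is positive and finite on balls, and with the following property. For each $R$ there is $C_R$ such that, for all balls $B=B(x,r)$ with $r\le R$ and all locally Lipschitz $f$,
$$|B(x,2r)|\le C_R|B|,\qquad \int_B|f-f_B|\,d\mu\le C_R\,r\int_{B(x,C_Rr)}\operatorname{lip}f\,d\mu .$$
Here $f_B$ is the mean of $f$ on $B$ and $\operatorname{lip}f$ is its slope. Such a space is proper and geodesic, and the last integral may equivalently be taken over $B$ [HK, §9].

A locally compact cocompact length space is complete, hence proper. It is PI as soon as the two inequalities hold locally, by [BB] and cocompactness. Thus cocompact sub-Riemannian and sub-Finsler manifolds are PI spaces, by [NSW, Je] and [HK, §11]. In a cocompact PI space, $|B(x,r)|$ is bounded above and away from zero for each fixed $r$.

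For open $U$, the perimeter is defined by
$$P(E;U)=\inf\Big\{\liminf_n\int_U\operatorname{lip}f_n\,d\mu:\ f_n\text{ locally Lipschitz},\ f_n\to1_E\text{ in }L^1_{\rm loc}(U)\Big\},$$
and $P(E)=P(E;M)$. It is $G$-invariant. We use the following standard facts about sets of finite perimeter in PI spaces; see [Mi], [Am] and [APPV, §2].

**(P1)** $P(E;\cdot)=P(M\setminus E;\cdot)$ extends to a finite Borel measure. For open $U$, the quantity $P(E;U)$ depends only on $E\cap U$, is lower semicontinuous in $L^1_{\rm loc}$, and is submodular:
$$P(E\cup F;U)+P(E\cap F;U)\le P(E;U)+P(F;U).$$
Sequences of sets with bounded perimeter subconverge in $L^1_{\rm loc}$.

**(P2)** There are $q\in(0,1)$ and $c>0$ such that, for balls $B$ of radius $r\le1$,
$$P(E;B)\ge c\,r^{-1}|B|^{1-q}\min\{|B\cap E|,|B\setminus E|\}^q .$$
If $P(E)=0$, then $E$ or its complement is null.

**(P3)** For each $x$ and almost every $r$, the set $E\cap B(x,r)$ has finite perimeter and
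$$P\big(E\cap B(x,r);\{d(x,\cdot)=r\}\big)\le\tfrac{d}{dr}|E\cap B(x,r)|.$$

**(P4)** The function $r\mapsto|B(x,r)|$ is locally absolutely continuous and tends to $0$ as $r\to0$.

Fix $o\in M$. By (P3) and (P4), almost every $t\in(0,|M|)$ is the volume of a ball of finite perimeter centred at $o$. Given $v\in\mathcal V$, choose $t$ so that $t,\ t+v_1,\ \dots,\ t+v_1+\dots+v_N$ all have this property. The resulting annuli show that $I(v)<\infty$.

## 3. Generalized minimizers

In this section and the next, $M$ is a cocompact PI space.

If $M$ is compact, put $\widehat M=M$. Otherwise put $\widehat M=M\times\mathbb N$, a union of *pages* at infinite distance from one another, with volume and perimeter summed over the pages. For $w\in[0,\infty)^N$, let $\hat I(w)\in[0,\infty]$ be the infimum of the perimeters of clusters in $\widehat M$ with volume vector $w$. Then $\hat I\le I<\infty$ on $\mathcal V$.

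A *frame* is a map from $M$ onto a page given by an element of $G$. The next lemma is a form of concentration-compactness; the argument follows [NPST].

**Lemma 1.** *Let $\mathcal F^n$ be clusters in $\widehat M$ with bounded perimeter and $\operatorname{vol}\mathcal F^n\to w$. Along a subsequence there are at most countably many clusters $\mathcal E^k$ in $M$ (just one if $M$ is compact) and frames $\gamma_n^k$ such that*
$$\mathcal F^{n,k}:=(\gamma^k_n)^{-1}\mathcal F^n\to\mathcal E^k\quad\text{in }L^1_{\rm loc},$$
$$\sum_k\operatorname{vol}\mathcal E^k=w,\qquad \hat I(w)\le\sum_kP(\mathcal E^k)\le\liminf_nP(\mathcal F^n).$$
*If moreover $P(\mathcal F^n)\to\hat I(w)$, then for all $i,k$ and all compact $K\subset M$,*
$$\limsup_nP(F_i^{n,k};K)\le P(E_i^k;K).\tag{3}$$
*In particular, $\hat I$ is lower semicontinuous and is attained wherever it is finite.*

*Proof.* If $M$ is compact, the first assertion follows from (P1). Suppose it is not, and let $U_n=\widehat M\setminus F_0^n$.

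Fix a maximal $1$-separated subset of $\widehat M$. The unit balls about its points cover $\widehat M$ with bounded overlap. List distinct points $z_n^1,z_n^2,\dots$ of this set so that $a_n^h=|U_n\cap B(z_n^h,1)|$ is nonincreasing in $h$ and every point with a positive value is listed. Then $a_n^h\le C/h$. For all large $H$, (P2) gives, uniformly in $n$,
$$\sum_{h>H}a_n^h\le CH^{q-1}\sum_{h>H}(a_n^h)^q\le CH^{q-1}\sum_hP(U_n;B(z_n^h,1))\le CH^{q-1}.\tag{4}$$

Pass to a subsequence along which each $d(z_n^h,z_n^{h'})$ converges in $[0,\infty]$. Call $h$ and $h'$ equivalent if the limit is finite. For each class $k$, choose a representative $h$ and frames with $z_n^h\in\gamma_n^k(K_0)$. By (P1) and a diagonal argument, $\mathcal F^{n,k}\to\mathcal E^k$ for every $k$.

Write $B_R=B(o,R)$. For fixed $R$ and $k\ne l$, the balls $\gamma_n^k(B_R)$ and $\gamma_n^l(B_R)$ are eventually disjoint. Hence
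$$\sum_k|E_i^k|\le w_i\quad(i\ge1),\qquad\sum_kP(E_i^k)\le\liminf_nP(F_i^n)\quad(i\ge0).\tag{5}$$
For fixed $H$, the balls $B(z_n^h,1)$ with $h\le H$ eventually lie in finitely many of the balls $\gamma_n^k(B_R)$, with $R$ and the indices $k$ independent of $n$. So (4) gives
$$\sum_{i\ge1}\sum_k|E_i^k|\ge\sum_{i\ge1}w_i-CH^{q-1}.$$
Letting $H\to\infty$ shows that the volume inequalities in (5) are equalities. Placing the $\mathcal E^k$ on different pages gives $\hat I(w)\le\sum_kP(\mathcal E^k)$.

Now suppose $P(\mathcal F^n)\to\hat I(w)$, with $M$ compact or not. Then (5) forces $P(F_i^n)\to\sum_lP(E_i^l)$ for each $i$. Take $B_R\supset K$ and a finite set $J$ of indices other than $k$. For large $n$,
$$P(F_i^n)\ge P(F_i^{n,k};K)+P(F_i^{n,k};B_R\setminus K)+\sum_{l\in J}P(F_i^{n,l};B_R).$$
Apply lower semicontinuity to the terms on open sets. Then let $R\to\infty$ and let $J$ exhaust the indices other than $k$. This gives (3). ∎

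## 4. Proofs of Theorem B and Proposition C

**Lemma 2 (merging).** *Let $M$ be noncompact, and let $A,F\subset M$ have finite volume and perimeter. There is a set $A'\supset A$ with*
$$|A'|=|A|+|F|,\qquad P(A')\le P(A)+P(F).$$

*Proof.* We first find $g\in G$ with $|A\cap gF|\le|F|/2$. We may assume $|F|>0$. Choose $R$ so that $|A\setminus B(o,R)|$ and $|F\setminus B(o,R)|$ are at most $|F|/4$. The orbit of $o$ is unbounded, and any $g$ with $d(o,go)>2R$ works.

Starting from $A_0=A$ and $F_0=F$, choose $g_n$ in this way for the pair $(A_n,F_n)$, and set
$$A_{n+1}=A_n\cup g_nF_n,\qquad F_{n+1}=A_n\cap g_nF_n.$$
The sum $|A_n|+|F_n|$ is constant, and $|F_n|\le2^{-n}|F|$. By submodularity, $P(A_n)+P(F_n)$ is nonincreasing.

The sets $A_n$ increase, so their union $A'$ has volume $\lim|A_n|=|A|+|F|$. The perimeter bound follows from lower semicontinuity. ∎

**Proof of Theorem B.** Lemma 1 with $N=1$ gives sets $E^1,E^2,\ldots\subset M$ with
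$$\sum_k|E^k|=v,\qquad\sum_kP(E^k)=\hat I(v)\le I(v).$$
If $M$ is compact, there is only one set and we are done. Otherwise Lemma 2 gives increasing sets $A^k$ with $|A^k|=\sum_{l\le k}|E^l|$ and $P(A^k)\le\sum_{l\le k}P(E^l)$. Their union has volume $v$ and perimeter at most $I(v)$. ∎

*Remark.* The same proof works for any $G$-invariant measure-valued functional that is comparable to $P$, lower semicontinuous on open sets, and submodular. It therefore also gives existence for the asymmetric left-invariant perimeters of [Po], on every connected Lie group.

**Proof of Proposition C.** We use a weight with jumps at all scales, as do the examples of other pathologies in [APPV, PR].

At each integer of $\mathbb R$ attach a *tooth* $[0,1]$ by its endpoint $1$. Give the resulting comb $M$ its path metric. Let $\mu$ have density $1$ on $\mathbb R$, and on each tooth the density
$$\omega(t)=3^{-k}\quad\text{for }3^{-k-1}<t\le3^{-k},\quad k\ge0.$$
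Then $t\le\omega(t)\le3t$. The measure $t\,dt$ on $[0,1]$ is doubling, and Fubini's theorem gives
$$\int_a^b|f(t)-f(b)|\,t\,dt\le(b-a)\int_a^b|f'(t)|\,t\,dt.$$
Near each point of $\mathbb R$, the space is an interval or a tripod with density $1$. So $M$ is a cocompact PI space.

The segment $[0,3^{-k}]$ of a tooth has volume $\frac349^{-k}$ and perimeter at most $3^{-k}$. Let $v=\frac34\sum_{k\ge1}9^{-k}$. Taking one such segment for each $k\ge1$, in different teeth, shows that $I(v)\le\sum_{k\ge1}3^{-k}=\frac12$.

Let $|E|=v$ and $P(E)\le\frac12$. If $1_E$ is not a.e. constant on a connected open set where the density is at least $c$, then $E$ has perimeter at least $c$ in that set. Hence $E$ is null on the union of $\mathbb R$ and the parts $\{t>1/3\}$ of the teeth.

For $k\ge1$, let $n_k$ be the number of teeth in which the essential supremum of $E$ lies in $(3^{-k-1},3^{-k}]$. Each such tooth carries perimeter at least $3^{-k}$ and volume at most $\frac349^{-k}$. Thus
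$$\sum_{k\ge1}n_k3^{-k}\le\sum_{k\ge1}3^{-k},\qquad\sum_{k\ge1}n_k9^{-k}\ge\sum_{k\ge1}9^{-k}.$$

Suppose $k$ is the first index with $n_k\neq1$. The first inequality gives $\sum_{j\ge k}n_j3^{-j}\le\frac323^{-k}$, so $n_k=0$. Then
$$\sum_{j\ge k}n_j9^{-j}\le3^{-k-1}\cdot\tfrac323^{-k}<9^{-k},$$
contradicting the second inequality. So $n_k=1$ for all $k$, and $E$ has positive measure in infinitely many teeth. ∎

## 5. Interfaces and density estimates

From now on $M$ is a cocompact sub-Riemannian manifold, and divergences are taken with respect to $\mu$. For a smooth vector field $V$, let $V1_E$ be the distribution
$$\varphi\mapsto-\int_E\operatorname{div}(\varphi V)\,d\mu.$$
A set $E$ has finite perimeter exactly when $D1_E=(X_11_E,\dots,X_m1_E)$ is a finite vector measure. In that case $P(E;\cdot)=|D1_E|$; see [AGM, Thm. 3.1] and [Mi, §5.3].

We first show, without using any rectifiability theorem, that interfaces have exactly two sides.

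**Lemma 3.** *For every cluster $\mathcal E$ there are mutually singular finite measures $\sigma_{ij}=\sigma_{ji}$, indexed by the unordered pairs $i\ne j$, such that*
$$P\Big(\bigcup_{i\in S}E_i;\ \cdot\Big)=\sum_{i\in S,\ j\notin S}\sigma_{ij}\qquad\text{for all }S\subset\{0,\dots,N\}.$$

*Proof.* Put $\sigma=\sum_iP(E_i;\cdot)$ and write $D1_{E_i}=\nu_i\sigma$. Then $\sum_i\nu_i=0$ and $\sum_i|\nu_i|=1$ at $\sigma$-almost every point.

It suffices to show that at $\sigma$-almost every point at most two of the $\nu_i$ are nonzero. Then exactly two are nonzero, and they are opposite vectors of length $\frac12$. We can take $\sigma_{ij}$ to be $\frac12\sigma$ restricted to $\{\nu_i\ne0,\ \nu_j\ne0\}$.

Given three nonzero vectors in $\mathbb R^m$, some $\xi\in\mathbb Q^m$ is orthogonal to none of them. So it suffices to fix $\xi$ and show that, $\sigma$-almost everywhere, at most two of the numbers $\xi\cdot\nu_i$ are nonzero. Let $V=\sum_a\xi_aX_a$, so that $V1_{E_i}=(\xi\cdot\nu_i)\sigma$.

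*The set $\{V=0\}$.* Work in a chart, with the Euclidean norm. Let $\chi_\varepsilon=\chi(|V|^2/\varepsilon^2)$, where $\chi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. Locally $|V(|V|^2)|\le C|V|^2$. Hence $V\chi_\varepsilon$ is locally bounded, uniformly in $\varepsilon$, and tends pointwise to $0$. Testing with $\chi_\varepsilon\varphi$ and letting $\varepsilon\to0$ gives
$$\int_{\{V=0\}}\varphi\,d(V1_{E_i})=-\int_{E_i\cap\{V=0\}}\operatorname{div}(\varphi V)\,d\mu=0.$$
The last equality holds because the differential of a smooth function vanishes almost everywhere on its zero set. So all $\xi\cdot\nu_i$ vanish $\sigma$-almost everywhere on $\{V=0\}$.

*The set $\{V\ne0\}$.* Cover it by countably many coordinate boxes $(t,y)$ in which $V=\partial_t$. In such a box, $V1_{E_i}$ is a smooth positive multiple of the Euclidean derivative $\partial_t1_{E_i}$. By one-dimensional slicing [AFP, §3.11], $|\partial_t1_{E_i}|$ is the integral over $y$ of the counting measures on the jump points of $1_{E_i}(\cdot,y)$. It is therefore concentrated on the Borel set
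$$J_i=\Big\{(t,y):\ \lim_{h\to\infty}\frac h2\int_{t-1/h}^{t+1/h}1_{E_i}(s,y)\,ds=\frac12\Big\}.$$
If we use disjoint Borel representatives of the $E_i$, no point lies in three of the sets $J_i$. ∎

Call a cluster *$\Lambda$-minimal* if it satisfies (1). For a set $F$, let $F^\circ$ be the open set of points $x$ such that $|B(x,r)\setminus F|=0$ for some $r>0$. Call $F$ *normalized* if $F=F^\circ$.

The next proof adapts the classical infiltration argument; see [Le].

**Lemma 4.** *There are $\eta,c_0\in(0,1)$, depending only on $M$ and $N$, such that every $\Lambda$-minimal cluster $\mathcal E$ with $\Lambda\ge1$ has the following properties, for $0\le i\le N$.*

(a) *If $r\le c_0/\Lambda$ and $|E_i\cap B(x,r)|\le\eta|B(x,r)|$, then $|E_i\cap B(x,r/2)|=0$.*

(b) *$E_i=E_i^\circ$ up to a null set, and the normalized representatives satisfy (2).*

(c) *For these representatives, every $T>0$ and every open set $A$,*
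$$\Lambda\,\big|\{x\in A:d(x,\partial E_i)\le T/\Lambda\}\big|\le C_T\,P\big(E_i;\{d(\cdot,A)\le(T+1)/\Lambda\}\big),$$
*where $C_T$ depends only on $M$, $N$ and $T$.*

*Proof.* (a) Write $B_s=B(x,s)$ and $a(s)=|E_i\cap B_s|$. For almost every $s\in(r/2,r)$, (P3) applies and no $P(E_l;\cdot)$ charges the sphere of radius $s$. By Lemma 3, there is $j\ne i$ with $\sigma_{ij}(B_s)\ge P(E_i;B_s)/N$.

Transfer $E_i\cap B_s$ to $E_j$. By Lemma 3, the cluster perimeter in $B_s$ drops by $\sigma_{ij}(B_s)$. On the sphere it grows by at most $a'(s)$, and elsewhere it is unchanged. So (1) gives
$$P(E_i;B_s)/N\le a'(s)+2\Lambda a(s).$$

Put $\alpha=a/|B_r|$. If $\eta$ is small, doubling gives $a(s)\le|B_s|/2$. Then (P2) and doubling give
$$c_1\alpha^q/r\le\alpha'+2\Lambda\alpha,\qquad c_1=c_1(M,N)>0.$$
Take $c_0\le c_1/4$. Since $\alpha\le\alpha^q$, we obtain $\alpha'\ge c_1\alpha^q/(2r)$. If $\alpha(r/2)>0$, integration gives $\alpha(r)^{1-q}\ge(1-q)c_1/4$. This is false for small $\eta$.

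(b) At a density point of $E_i$, all other chambers have density zero. By (a) they are null near that point. The Lebesgue differentiation theorem then gives $E_i=E_i^\circ$ almost everywhere.

If $x\in\partial E_i^\circ$, then $B(x,r/2)$ meets both $E_i$ and some other chamber in positive measure. Applying (a) to both gives (2).

(c) Let $\rho=c_0/\Lambda$, and take a maximal $2\rho$-separated set of points $z$ in $\partial E_i\cap\{d(\cdot,A)\le T/\Lambda\}$. The balls $B(z,(T+2)/\Lambda)$ cover the set on the left of (c). The balls $B(z,\rho)$ are disjoint and lie in the set on the right. By doubling, (2) and (P2),
$$|B(z,(T+2)/\Lambda)|\le C|B(z,\rho)|\le C_T\Lambda^{-1}P(E_i;B(z,\rho)).$$
Sum over $z$. ∎

## 6. Large mean curvature excludes large inner balls

Let $F$ have finite perimeter, let $W$ be open, and let $H>0$. We say that $F$ has *mean curvature at least $H$ in $W$* if there is $t_0>0$ such that
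$$P(F\cup A)\ge P(F)+H|A|$$
for all sets $A\Subset W$ of finite perimeter that are disjoint from $F$ and satisfy $|A|\le t_0$. No lower bound on $t_0$ will be needed.

**Proposition 5.** *For every compact $K\subset M$ there is $L\ge1$ with the following property. Let $F$ be a normalized set of finite perimeter, let $x\in K\cap F$, and suppose $\rho:=d(x,M\setminus F)\le1/L$. If $F$ has mean curvature at least $H$ in $B(x,L\rho)$, then $H\rho<L$.*

The proof uses two known results. Let $\mathbb B$ be the open Euclidean unit ball of dimension $\dim M$.

**Scaling maps** ([NSW]; for this formulation see [SS, §7.1]). For compact $K\subset M$ there are $C\ge1$, $r_1>0$ and $s\in\mathbb N$ as follows. For $x\in K$ and $0<r\le r_1$ there is a diffeomorphism $\Phi$ from $\mathbb B$ onto an open subset of $M$, with $\Phi(0)=x$, such that:

- **(S1)** The fields $Y_a=\Phi^*(rX_a)$ are bounded in every $C^k(\mathbb B)$, uniformly in $x$ and $r$. At each point, some $\dim M$ of their brackets of length at most $s$ have determinant at least $1/C$ in absolute value.
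- **(S2)** $B(x,r/C)\subset\Phi(\frac12\mathbb B)$, and $d(x,\Phi(y))\le Cr|y|^{1/s}$ for $y\in\mathbb B$.

No equiregularity is required. The inclusion in (S2) holds because horizontal curves of speed $r$ pull back to curves of bounded Euclidean speed. The inequality follows from the equivalence of control distances in [NSW], since the velocity of the segment from $0$ to $y$ is a combination of the brackets with coefficients $O(|y|)$.

**Bony's theorem** [Bo, Thm. 2.1]. Let $Z$ be relatively closed in $\mathbb B$, and let $Y$ be a Lipschitz vector field. Suppose $Y(z)\cdot(z-y)=0$ whenever an open ball in $\mathbb B\setminus Z$ with centre $y$ has a point $z\in Z$ on its boundary. Then every integral curve of $Y$ that meets $Z$ stays in $Z$.

*Proof of Proposition 5.*

**Step 1: a pointwise inequality.** Let $F$ be normalized, with mean curvature at least $H$ in $W$. Let $\phi$ be smooth near $z\in W\setminus F$, and suppose $\phi|_{M\setminus F}$ has a local minimum at $z$. Write $X\phi=(X_1\phi,\dots,X_m\phi)$ and $\beta=\sum_a|\operatorname{div}X_a|$. We claim that
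$$(H-\beta(z))\,|X\phi(z)|\le\sum_{a,b}|X_aX_b\phi(z)|.\tag{6}$$

We may assume $X\phi(z)\ne0$ and $\phi(z)=0$. Adding $|\cdot-z|^4$ in a chart makes the minimum strict without changing (6). Choose a coordinate ball $O\Subset W$ about $z$ such that $X\phi\ne0$ on $\overline O$ and $\phi>0$ on $\overline O\setminus(F\cup\{z\})$. For $t>0$ put
$$\zeta=X\phi/|X\phi|,\qquad U_t=\{y\in O:\phi(y)<t\},\qquad A_t=U_t\setminus F.$$
The sets $A_t$ shrink to $z$ as $t\downarrow0$. They have positive measure because $F$ is normalized.

By the divergence theorem, $D1_{U_t}=-\zeta\,P(U_t;\cdot)$ in $O$. For small $t$, the curvature hypothesis, submodularity and $|\zeta|=1$ give
$$\begin{aligned}
H|A_t|&\le P(F\cup U_t;O)-P(F;O)\\
&\le P(U_t;O)-P(U_t\cap F;O)\\
&\le-\int_O\zeta\cdot dD1_{U_t}+\int_O\zeta\cdot dD1_{U_t\cap F}\\
&=-\int_O\zeta\cdot dD1_{A_t}=\int_{A_t}\operatorname{div}\Big(\sum_a\zeta_aX_a\Big)d\mu .
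\end{aligned}$$
Divide by $|A_t|$ and let $t\downarrow0$. At the point $z$ we obtain
$$H\le\frac1{|X\phi|}\sum_{a,b}(\delta_{ab}-\zeta_a\zeta_b)X_aX_b\phi+\sum_a\zeta_a\operatorname{div}X_a,$$
which implies (6).

**Step 2: blow-up.** Suppose the proposition fails for $L=n$, for every $n$. We get $F_n,x_n,\rho_n,H_n$ with $0<\rho_n\le1/n$ and $H_n\rho_n\ge n$.

Let $\Phi_n$ be the scaling map at $x_n$ with radius $r_n=2C\rho_n$, and let $Y_a^n$ be the rescaled fields. Put $Z_n=\Phi_n^{-1}(M\setminus F_n)$. By (S2), for large $n$:

- $\Phi_n(\mathbb B)\subset B(x_n,n\rho_n)$;
- $Z_n$ meets $\frac12\mathbb B$;
- $Z_n$ misses $\{|y|<(2C^2)^{-s}\}$.

Along a subsequence, the closures $\overline{Z_n}$ converge in Hausdorff distance. Let $Z$ be the part of the limit lying in $\mathbb B$. It is relatively closed and nonempty, and $0\notin Z$. By (S1), we may also assume $Y_a^n\to Y_a$ in $C^\infty_{\rm loc}(\mathbb B)$, where the fields $Y_a$ are Lipschitz and bracket-generating.

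Let $\psi$ be smooth, and suppose $\psi|_Z$ has a local minimum at $z\in Z$. We show that $Y_a\psi(z)=0$ for all $a$. As before, we may assume the minimum is strict. Then $\psi|_{Z_n}$ has local minima at points $z_n\to z$. Apply (6) to $\psi\circ\Phi_n^{-1}$ and multiply by $r_n^2$:
$$r_n\big(H_n-\beta(\Phi_n(z_n))\big)\,|Y^n\psi(z_n)|\le\sum_{a,b}|Y^n_aY^n_b\psi(z_n)|.$$
The right side is bounded, while $r_nH_n\to\infty$ and $r_n\beta(\Phi_n(z_n))\to0$. Hence $Y_a\psi(z)=0$.

Taking $\psi=|\cdot-y|^2$, we see that Bony's theorem applies to each $Y_a$. So $Z$ is invariant under all their flows. The Chow–Rashevskii theorem gives $Z=\mathbb B$, contradicting $0\notin Z$. ∎

## 7. Proof of Theorem A

Let $e_1,\dots,e_N$ be the standard basis of $\mathbb R^N$, and put $e_0=0$. For $p\in\mathbb R^N$ write $p_i=p\cdot e_i$, so that $p_0=0$. In the next proposition, $np_i$ plays the role of the pressure in chamber $i$.

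**Proposition 6.** *Let $\mathcal F^n\to\mathcal E$ in $L^1_{\rm loc}$ be clusters in $M$, where $n\to\infty$ along a sequence of positive integers. Suppose that*
$$\limsup_nP(F_l^n;K)\le P(E_l;K)\quad\text{for all }l\text{ and all compact }K.$$
*Let $b_n\in\mathbb R^N\setminus\{0\}$ satisfy $b_n/|b_n|\to p$. Suppose that, for all clusters $\mathcal G$ in $M$,*
$$P(\mathcal F^n)+n|b_n|\le P(\mathcal G)+n\,\big|b_n-(\operatorname{vol}\mathcal G-\operatorname{vol}\mathcal F^n)\big|.\tag{7}$$
*If $|E_0|>0$, then $|E_i|=0$ for every $i$ with $p_i\ne0$.*

*Proof.* Let $\sigma_{ij}$ be the interface measures of $\mathcal E$. It suffices to show that $\sigma_{ij}=0$ whenever $p_i\ne p_j$. Indeed, Lemma 3 then shows that $\bigcup_{p_i\ne0}E_i$ has zero perimeter. This set is disjoint from $E_0$, so it is null by (P2).

Suppose therefore that $\sigma_{ij}\ne0$ and $p_i-p_j=2\theta>0$.

By (7) and the triangle inequality, $\mathcal F^n$ is $n$-minimal. We use its normalized representatives. Lemma 4(c) and the assumed bound on compact sets give, for each $l$, each $T>0$ and each bounded open set $A$,
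$$\limsup_n\ n\,\big|\{x\in A:d(x,\partial F_l^n)\le T/n\}\big|\le C_T\,P(E_l;\overline A).\tag{8}$$

**Choice of constants.** The interface measures are mutually singular. So there is a compact set $K'$ with $\sigma_{ij}(K')>0$ and $P(E_l;K')=0$ for all $l\notin\{i,j\}$.

Let $L$ be given by Proposition 5 for $K=\{d(\cdot,K')\le1\}$, and put
$$T=L/\theta,\qquad T'=L(T+1).$$
Then choose an open neighbourhood $A\subset K$ of $K'$ so small that
$$C_{T'}\sum_{l\notin\{i,j\}}P(E_l;\overline A)<\sigma_{ij}(K')\le P(E_i;A).\tag{9}$$

**A ball meeting only chambers $i$ and $j$.** Since $|E_j|>0$, the set $M\setminus F_i^n$ is nonempty for large $n$. Put
$$\delta_n=d(\cdot,M\setminus F_i^n),\qquad f_n=\min\{1,(n\delta_n-T)_+\},\qquad S_n=\{T\le n\delta_n\le T+1\}.$$
On $F_i^n$ we have $\delta_n=d(\cdot,\partial F_i^n)$, because $M$ is geodesic. So $f_n$ differs from $1_{F_i^n}$ only within distance $(T+1)/n$ of $\partial F_i^n$. By (8), $f_n\to1_{E_i}$ in $L^1(A)$.

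Also $\operatorname{lip}f_n\le n1_{S_n}$. The definition of perimeter therefore gives
$$P(E_i;A)\le\liminf_n\ n\,|S_n\cap A|.$$
Compare this with (9), and with (8) for $T'$. For large $n$ there must be a point $x_n\in S_n\cap A$ such that
$$d(x_n,\partial F_l^n)>T'/n\qquad\text{for all }l\notin\{i,j\}.$$
The ball $W_n=B(x_n,T'/n)$ is connected and its centre lies in $F_i^n$. Hence it is disjoint from every $F_l^n$ with $l\notin\{i,j\}$.

**Mean curvature in that ball.** The derivative of $t\mapsto|b_n-t(e_i-e_j)|$ at $0$ tends to $-2\theta$ as $n\to\infty$. So for large $n$ there is $t_n>0$ with
$$|b_n-t(e_i-e_j)|\le|b_n|-\theta t\qquad(0\le t\le t_n).$$

Let $Q\Subset W_n$ have finite perimeter, be disjoint from $F_i^n$, and satisfy $|Q|\le t_n$. Up to a null set, $Q\subset F_j^n$. Let $\mathcal G$ be the cluster obtained by transferring $Q$ to chamber $i$. Chambers $i$ and $j$ are complementary in $W_n$, both before and after the transfer. So (7) gives
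$$P(F_i^n\cup Q)-P(F_i^n)=P(\mathcal G)-P(\mathcal F^n)\ge\theta n|Q|.$$
Thus $F_i^n$ has mean curvature at least $H=\theta n$ in $W_n$.

Finally, $\rho=\delta_n(x_n)$ lies in $[T/n,(T+1)/n]$. For large $n$ we therefore have
$$\rho\le1/L,\qquad B(x_n,L\rho)\subset W_n,\qquad H\rho\ge\theta T=L.$$
This contradicts Proposition 5. ∎

We now prove Theorem A in three steps.

**Step 1: $\hat I$ is continuous on $\mathcal V$.** Lemma 1 gives lower semicontinuity. For upper semicontinuity, let $\mathcal E$ attain $\hat I(v)$. All its chambers, including $E_0$, have positive measure.

For $1\le i\le N$, choose $x_i$ in the support of $\mu|_{E_i}$ and $y_i$ in the support of $\mu|_{E_0}$. These supports are uncountable. So we can take the $2N$ points distinct, and none of them an atom of any $P(E_l;\cdot)$.

Let $w$ be close to $v$, and modify $\mathcal E$ as follows.

- If $w_i<v_i$, transfer $E_i\cap O$ to $E_0$, where $O$ is a coordinate ball centred at $x_i$.
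- If $w_i>v_i$, transfer $E_0\cap O$ to $E_i$, where $O$ is a coordinate ball centred at $y_i$.

The radii can be chosen so that the new volume vector is $w$, and they tend to $0$ as $w\to v$. A transfer from $E_l$ increases the cluster perimeter by at most
$$P(E_l\cap O)\le P(E_l;\overline O)+P(O).$$
This tends to $0$, by the choice of the centres and because $\dim M\ge2$. Hence $\limsup_{w\to v}\hat I(w)\le\hat I(v)$.

**Step 2: $\hat I$ is locally Lipschitz on $\mathcal V$.** Suppose it is Lipschitz in no neighbourhood of some $v\in\mathcal V$. Then there are $u_n,u_n'\to v$ with
$$\hat I(u_n')+n|u_n'-u_n|<\hat I(u_n).$$
Let $w_n$ minimize the lower semicontinuous, coercive function
$$w\mapsto\hat I(w)+n|w-u_n|\quad\text{on }[0,\infty)^N.$$
Then $b_n:=u_n-w_n\ne0$ and $|b_n|\le\hat I(u_n)/n$. By Step 1, $w_n\to v$ and $\hat I(w_n)\to\hat I(v)$. Along a subsequence, $b_n/|b_n|$ converges to a unit vector $p$.

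Let $\mathcal F^n$ be a cluster in $\widehat M$ attaining $\hat I(w_n)$. It minimizes $P(\mathcal G)+n|\operatorname{vol}\mathcal G-u_n|$ among all clusters $\mathcal G$ in $\widehat M$.

Apply Lemma 1, including (3). Comparing $\mathcal F^n$ with clusters that differ from it on a single page shows that $\mathcal F^{n,k}$ satisfies (7), for each $k$. Also $|E_0^k|>0$, since $\sum_iv_i<|M|$.

Choose $i$ with $p_i\ne0$. Proposition 6 gives $|E_i^k|=0$ for all $k$. This contradicts $\sum_k|E_i^k|=v_i>0$.

**Step 3: conclusion.** Fix $v\in\mathcal V$. By Step 2, $\hat I$ is $L_0$-Lipschitz on some ball $\{|w-v|\le\delta\}$. Put $\Lambda=\max\{1,L_0,\hat I(v)/\delta\}$. Since $\hat I\ge0$,
$$\hat I(v)\le\hat I(w)+\Lambda|w-v|\qquad\text{for all }w\in[0,\infty)^N.$$
Let $\mathcal E$ be any cluster in $\widehat M$ attaining $\hat I(v)$. By the last inequality, each page of $\mathcal E$ is a $\Lambda$-minimal cluster in $M$. Take normalized representatives, which are open and satisfy (2) by Lemma 4(b).

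Put $\rho=c_0/\Lambda$. By Lemma 4(a), every $x\in E_i$ satisfies
$$|E_i\cap B(x,\rho)|\ge\eta\inf_{y\in M}|B(y,\rho)|>0.$$
For $i\ge1$ the set $E_i$ has finite volume, so its $2\rho$-separated subsets are finite. Thus $E_1\cup\dots\cup E_N$ meets only finitely many pages and is bounded on each.

If $M$ is noncompact, use elements of $G$ to place these finitely many bounded pieces in $M$ at positive distance from one another. If $M$ is compact, $\mathcal E$ already lies in $M$. In both cases we obtain a cluster in $M$ with volume vector $v$ and perimeter $\hat I(v)\le I(v)$.

This proves part 1 and shows that $I=\hat I$ on $\mathcal V$. Part 2 is then Step 2. Finally, every minimal cluster in $M$ with volume vector $v$, placed on one page, attains $\hat I(v)$. The argument just given applies to it and proves part 3. ∎
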